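\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sq}{\mathbb{S}^3_q}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
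\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sm}{\smallsetminus}

\title{A short proof that cubes of extremal ideals are Scarf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among all ideals generated by $q$ square-free monomials, the extremal ideal $\E_q$ is one whose powers have the largest betti numbers. Chau, Duval, Faridi, Holleben, Morey and \c{S}ega proved that ${\E_q}^3$ is minimally resolved by its Scarf complex, by classifying the minimal nonfaces of that complex and building a Morse matching from them. We give a short proof which assumes only the exactness of the Taylor resolution and needs no description of the Scarf complex. In each multidegree, either the Taylor complex has a single face, or one generator can be added to and removed from its faces freely. We then recover the faces of the Scarf complex and the sharp bounds on the betti numbers of cubes of square-free monomial ideals.
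\end{abstract}

\maketitle

\section{Introduction}

The minimal free resolution of a monomial ideal lies between two complexes that can be written down from the generators. The larger one is the \emph{Taylor resolution}~\cite{T}, which has a basis element for each set of generators. The smaller one is the \emph{Scarf complex} of Bayer, Peeva and Sturmfels~\cite{BPS}, which keeps a set only if no other set has the same least common multiple. When the smaller complex is already a resolution, the ideal is called \emph{Scarf}, and computing its betti numbers becomes a matter of counting.

For powers of square-free monomial ideals, the worst case is known. Cooper et al.\ constructed the \emph{extremal ideal} $\E_q$ (Definition~\ref{d:Eq}) and proved the following.

\begin{theorem}[{\bf \cite[Theorem 7.9]{Lr}}]\label{t:bound}
Let $I$ be minimally generated by $q$ square-free monomials. Then $\beta_n(I^r)\le\beta_n({\E_q}^r)$ for every $n\ge0$ and $r\ge1$.
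\end{theorem}

El Khoury, Faridi, \c{S}ega and Spiroff~\cite{EFSS} showed that ${\E_q}^r$ is Scarf if $r\le2$ or $q\le4$, and asked whether this is always so. Their question became a conjecture in the work of Chau, Duval, Faridi, Holleben, Morey and \c{S}ega.

\begin{conjecture}[{\bf \cite[Conjecture 1.2]{CDFHMS}}]\label{c:conj}
The ideal ${\E_q}^r$ is Scarf for all $q,r\ge1$.
\end{conjecture}

The main theorem of~\cite{CDFHMS} is the case $r=3$. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\bf Theorem~\ref{t:main}; \cite[Theorem 7.3]{CDFHMS}}]\label{t:intro}
Over any field and for every $q\ge1$, the minimal free resolution of ${\E_q}^3$ is supported on its Scarf complex $\Sq$.
\end{theorem}

The proof in~\cite{CDFHMS}, which is the only one we are aware of, starts from the list of edges of $\Sq$ found in~\cite{EFSS}. It determines the minimal nonfaces, which fall into ten types, and assigns a witness to each. It then orders the faces of the Taylor complex and checks, type against type, that the witnesses define an acyclic matching, to which the discrete Morse theory of Batzies and Welker~\cite{BW} applies.

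We work instead with one multidegree $\m$ at a time, so that choices made in different multidegrees need not be compatible. Each variable determines the set of generators that divide $\m$ and attain its exponent in that variable. We call the minimal such sets \emph{blocks}. We show that either all blocks are singletons or some generator dividing $\m$ lies in no block, and the theorem follows at once. The argument uses no classification of edges, facets or nonfaces, no ordering of faces, and no Morse theory.

Two of the ingredients come from earlier work. The first is the use of a cone point to show that a multidegree carries no betti numbers. This is how generic ideals are shown to be Scarf in~\cite[Theorem 3.2]{BPS} and~\cite[Lemma 1.4 and Theorem 1.5]{MSY}. Proposition~\ref{p:criterion} is a variant of that argument, phrased in terms of covers (compare~\cite{EF}). The second is the vector $\ba-\be_i+\be_k$ in Lemma~\ref{l:apex}, which has the same form as the witnesses of~\cite[Lemma 6.1]{EFSS} and~\cite[Construction 7.1]{CDFHMS}. Our contribution is the dichotomy for blocks and its proof.

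Section~\ref{s:background} fixes notation and Section~\ref{s:criterion} gives a criterion for a monomial ideal to be Scarf. Section~\ref{s:main} proves Theorem~\ref{t:intro}. Section~\ref{s:faces}, on which that proof does not depend, rederives the faces of $\Sq$ and the sharp bounds of~\cite{CDFHMS}.

\section{Extremal ideals}\label{s:background}

Let $S$ be a polynomial ring over a field $\sfk$, and let $I\ne0,S$ be a monomial ideal with minimal monomial generating set $G$. A subset $\sigma\subseteq G$ is called a {\bf face}, and its {\bf label} is $\m_\sigma=\lcm(\sigma)$. Only the empty face has label $1$. The {\bf Taylor resolution} $T$ is a free resolution of $S/I$ with a basis element $[\sigma]$ in homological degree $|\sigma|$ for each face~\cite{T}. If $\sigma=\{g_1<\dots<g_s\}$ in a fixed order on $G$, then
\[
\partial[\sigma]=\sum_{j=1}^s(-1)^{j-1}\frac{\m_\sigma}{\m_{\sigma\sm\{g_j\}}}\,[\sigma\sm\{g_j\}].
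\]
Reordering $G$ only changes the basis elements by signs.

A face is {\bf Scarf} if no other face has its label. Equivalently, $\sigma$ is Scarf if and only if
\begin{equation}\label{e:scarf}
\text{for every $\tau\subseteq\sigma$, each $g\in G$ that divides $\m_\tau$ belongs to $\tau$.}
\end{equation}
Indeed, if $g\notin\tau$ divides $\m_\tau$, then $\sigma\cup\{g\}$ and $\sigma\sm\{g\}$ have the same label, and one of them is $\sigma$. Conversely, if \eqref{e:scarf} holds and $\m_\rho=\m_\sigma$, then $\tau=\sigma$ gives $\rho\subseteq\sigma$, and then $\tau=\rho$ gives $\sigma\subseteq\rho$.

By \eqref{e:scarf} the Scarf faces form a simplicial complex, the {\bf Scarf complex}, so they span a subcomplex $C$ of $T$. The ideal $I$ is {\bf Scarf} if $C$ is a resolution of $S/I$. This resolution is then minimal, because the labels of Scarf faces are distinct, and $\beta_n(I)$ is the number of Scarf faces with $n+1$ elements.

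\begin{definition}[{\bf Extremal ideals}~\cite{Lr}]\label{d:Eq}
Let $[q]=\{1,\dots,q\}$. In $\sfk[x_A:\emptyset\ne A\subseteq[q]]$, put $\epsilon_i=\prod_{A\ni i}x_A$ and $\E_q=(\epsilon_1,\dots,\epsilon_q)$.
\end{definition}

For $\ba\in\mathbb N^q$ and $A\subseteq[q]$, write $\ba(A)=\sum_{i\in A}a_i$ and $\supp(\ba)=\{i:a_i\ne0\}$. Call $\ba$ {\bf square-free} if all its entries are $0$ or $1$, and let $\be_1,\dots,\be_q$ be the unit vectors. The ideal ${\E_q}^3$ is generated by the monomials
\[
\epsilon_1^{a_1}\cdots\epsilon_q^{a_q}=\prod_Ax_A^{\ba(A)},\qquad \ba\in\N:=\{\ba\in\mathbb N^q:\ba([q])=3\}.
\]
These are distinct and have the same degree, so they are its minimal generators. We identify each of them with its vector $\ba$.

\section{A general Scarf criterion}\label{s:criterion}

\begin{definition}[{\bf Top sets and blocks}]
Let $\m\ne1$ be a label, and let $P$ be the set of elements of $G$ that divide $\m$. The {\bf top sets} of $\m$ are the sets
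\[
\{g\in P:\deg_xg=\deg_x\m\},\qquad x\text{ a variable of }S.
\]
They are nonempty. A {\bf block} is a top set that is minimal under inclusion among the top sets.
\end{definition}

A subset of $P$ has label $\m$ exactly when it meets every top set. Hence
\begin{equation}\label{e:blocks}
\m_\sigma=\m\iff\sigma\subseteq P\text{ and $\sigma$ meets every block.}
\end{equation}

\begin{proposition}[{\bf A criterion in terms of blocks}]\label{p:criterion}
Suppose that each label $\m\ne1$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] some element of $P$ lies in no block;
\item[(b)] every block is a singleton.
\end{enumerate}
Then $I$ is Scarf.
\end{proposition}

\begin{proof}
We must show that $Q=T/C$ is exact. It is a bounded complex of finitely generated graded free modules, so by Nakayama's lemma it suffices to show that $Q\otimes_S\sfk$ is exact. The latter is the direct sum of complexes $Q_\m$, where $\m$ runs over the labels of non-Scarf faces and $Q_\m$ has the faces with label $\m$ as a basis.

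Fix such an $\m$. If (a) failed, then by (b) the blocks would be all the singletons of $P$, and by \eqref{e:blocks} the only face with label $\m$ would be $P$. So (a) holds, and some $w\in P$ lies in no block. By \eqref{e:blocks}, adding or removing $w$ does not affect whether a face has label $\m$. Order $G$ with $w$ first, and define $h$ on $Q_\m$ by $h[\sigma]=[\sigma\cup\{w\}]$ if $w\notin\sigma$ and $h[\sigma]=0$ otherwise. Then $\partial h+h\partial$ is the identity, so $Q_\m$ is exact.
\end{proof}

\section{${\E_q}^3$ is Scarf}\label{s:main}

Fix a label $\m\ne1$ of ${\E_q}^3$. For $A\subseteq[q]$, let $f(A)$ be the exponent of $x_A$ in $\m$, with $f(\emptyset)=0$. Then
\[
P=\{\ba\in\N:\ba(A)\le f(A)\text{ for all }A\},
\]
and the top sets are
\[
F_A=\{\ba\in P:\ba(A)=f(A)\}.
\]
We may allow $A=\emptyset$, since $F_\emptyset=P=F_{[q]}$. If $B$ is the support of an element of $P$, then $f(B)=3$, so
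\begin{equation}\label{e:support}
F_B=\{\bc\in P:\supp(\bc)\subseteq B\}.
\end{equation}
We write $f(i)$ and $F_i$ when $A=\{i\}$. An index $i$ is {\bf heavy} if $f(i)\ge2$, and {\bf light} otherwise. Everything depends on whether the following condition holds:
\begin{equation}\tag{$*$}\label{e:star}
\text{some non-square-free element of $P$ vanishes at some heavy index.}
\end{equation}

\begin{lemma}\label{l:apex}
If \eqref{e:star} holds, then some element of $P$ lies in no block.
\end{lemma}

\begin{proof}
Take $\ba\in P$ with $a_i\ge2$ and $a_k=0$, where $k$ is heavy. Replacing $\ba$ by $3\be_i$ if the latter is in $P$, we may assume that $a_i=f(i)$. Put
\[
B=\supp(\ba)\qquad\text{and}\qquad\bw=\ba-\be_i+\be_k\in\N.
\]
None of $F_i$, $F_k$, $F_B$ contains $\bw$, since $w_i<f(i)$, $w_k=1<f(k)$ and $\bw(B)=2<f(B)$. We claim that for every $A\subseteq[q]$, one of these three sets, say $F$, satisfies
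\[
\bc(A)\ge\bw(A)\qquad\text{for all }\bc\in F.
\]
\begin{itemize}
\item If $\bw(A)=3$, then $A\supseteq\supp(\bw)\supseteq B$. Take $F=F_B$.
\item If $\bw(A)\le2$ and $A$ contains $i$ or $k$, take $F=F_i$ or $F=F_k$ accordingly.
\item If $A$ contains neither $i$ nor $k$, take $F=F_B$. There is nothing to check unless $\ba=2\be_i+\be_j$ with $j\in A$. In that case $\bw(A)=1$, and each $\bc\in F_B$ has $c_j=3-c_i\ge3-f(i)=1$.
\end{itemize}
Since $F$ is a nonempty subset of $P$, the claim gives $\bw(A)\le f(A)$ for all $A$, so $\bw\in P$. If $\bw\in F_A$, the claim gives $F\subseteq F_A\sm\{\bw\}$, so $F_A$ is not a block.
\end{proof}

\begin{lemma}\label{l:light}
The elements of a block all have the same entry at any light index.
\end{lemma}

\begin{proof}
Suppose that $j$ is light and that $a_j$ takes both values $0$ and $1$ as $\ba$ runs over $F_A$. If $j\notin A$, then on $P$ we have $\ba(A\cup\{j\})=\ba(A)+a_j\le f(A)+1$, with equality exactly when $\ba\in F_A$ and $a_j=1$. If $j\in A$, then on $P$ we have $\ba(A\sm\{j\})=\ba(A)-a_j\le f(A)$, with equality exactly when $\ba\in F_A$ and $a_j=0$. So $F_{A\cup\{j\}}$ or $F_{A\sm\{j\}}$ is a proper subset of $F_A$, and $F_A$ is not a block.
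\end{proof}

\begin{lemma}\label{l:singleton}
If \eqref{e:star} fails, then every block is a singleton.
\end{lemma}

\begin{proof}
Suppose that a block contains two distinct elements $\bu$ and $\bv$. By minimality, neither $\{\bu\}$ nor $\{\bv\}$ is a top set. The two vectors have the same sum, so $u_i>v_i$ and $u_k<v_k$ for some $i$ and $k$. Both indices are heavy by Lemma~\ref{l:light}.

As \eqref{e:star} fails, any $\ba\in P$ with $a_k\ge2$ has $a_i\ge1$. Thus $f(k)=2$ and $F_k=\{\be_i+2\be_k\}$. Since $F_k\ne\{\bv\}$, we get $v_k\le1$, and so $u_k=0$. By \eqref{e:support}, every element of $F_{\supp(\bu)}$ now vanishes at $k$, and is therefore square-free. A square-free element of $\N$ supported in $\supp(\bu)$ must equal $\bu$. Hence $F_{\supp(\bu)}=\{\bu\}$, a contradiction.
\end{proof}

\begin{theorem}[{\bf ${\E_q}^3$ is Scarf}]\label{t:main}
For every $q\ge1$, the minimal free resolution of ${\E_q}^3$ is supported on $\Sq$.
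\end{theorem}

\begin{proof}
By Lemmas~\ref{l:apex} and~\ref{l:singleton}, every label $\m\ne1$ satisfies (a) or (b) of Proposition~\ref{p:criterion}.
\end{proof}

\begin{example}
Let $q=3$, and let $\m$ be the lcm of the six permutations of $(2,1,0)$. Then $P$ consists of the vertices of a hexagon and its center $(1,1,1)$. The blocks are the six sides. Condition \eqref{e:star} holds, and the vector $\bw$ of Lemma~\ref{l:apex} is the center.
\end{example}

\section{The faces of $\Sq$ and the resulting bounds}\label{s:faces}

To turn Theorem~\ref{t:main} into numbers, one needs the faces of $\Sq$. The list below is equivalent to the list of facets in~\cite[Theorem 5.3]{CDFHMS}, but its cases are disjoint, which makes it easy to count. We abbreviate $\be_i+\be_j+\be_k$ to $ijk$, allowing repeated indices.

\begin{theorem}[{\bf The faces of $\Sq$}]\label{t:faces}
A nonempty set $\sigma\subseteq\N$ is a face of $\Sq$ if and only if it has one of the following mutually exclusive forms:
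\begin{enumerate}
\item all elements of $\sigma$ are square-free;
\item $iii\in\sigma\subseteq\{iij:j\in[q]\}$ for some $i$;
\item $\{iij,ijj\}\subseteq\sigma\subseteq\{ijk:k\in[q]\}$ for some $i\ne j$;
\item for some $i$ and some nonempty $J\subseteq[q]\sm\{i\}$, the non-square-free elements of $\sigma$ are the $iij$ with $j\in J$, and the support of each square-free element contains $i$ or is disjoint from $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{s:main} with $\m=\m_\sigma$, so that $f(A)=\max_{\ba\in\sigma}\ba(A)$.

$(\Longrightarrow)$ For distinct $i,j,k,l$ and $\bu\in\N$, we have
\[
iij\mid\lcm(iii,\bu)\ \text{ if }u_j\ge1,\qquad
ijk\mid\lcm(iij,ijj,\bu)\ \text{ if }u_k\ge1,\qquad
ijk\mid\lcm(iij,jkl).
\]
To check these, compare exponents of $x_A$. The last argument of the lcm suffices if $i\notin A$ (in the second relation, if $i,j\notin A$), and the other arguments suffice otherwise.

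Let $\sigma$ be Scarf. Then $P=\sigma$, and every element of $P$ lies in a block by \eqref{e:blocks}. So \eqref{e:star} fails by Lemma~\ref{l:apex}. Also, by \eqref{e:scarf}, if the arguments of one of the three lcms lie in $\sigma$, then the divisor is one of those arguments.

If no index is heavy, $\sigma$ has form (1). If two indices $i\ne j$ are heavy, then the non-square-free elements of $\sigma$ are exactly $iij$ and $ijj$, and the second relation gives form (3). If $i$ is the only heavy index, then the first relation gives form (2) when $iii\in\sigma$, and the third gives form (4) when $iii\notin\sigma$.

$(\Longleftarrow)$ A nonempty subset of a listed set is again listed. By \eqref{e:scarf}, it is therefore enough to show that each $\bw\in P$ belongs to $\sigma$.

In form (2) we have $f([q]\sm\{i\})\le1$, so $\bw=iij$ for some $j$. If $j\ne i$, then $f(j)\ge1$ forces $iij\in\sigma$. In form (3) we have $f([q]\sm\{i\})\le2$ and $f([q]\sm\{j\})\le2$, so $\bw=ijk$ for some $k$. If $k\ne i,j$, then $f(k)\ge1$ forces $ijk\in\sigma$.

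In forms (1) and (4), use $f(\supp(\bw))=3$ to find $\bu\in\sigma$ with $\supp(\bu)\subseteq\supp(\bw)$. We may assume $\bu\ne\bw$. Then $\bu$ is not square-free, so $\sigma$ has form (4) and $\bu=iij$ with $j\in J$. As $j$ is light, $\bw=ijk$ with $k\ne i,j$. Since $f(\{j,k\})\ge2$ and $j,k$ are light, some $\bv\in\sigma$ has $v_j=v_k=1$. This $\bv$ is square-free and its support meets $J$, so $v_i=1$ and $\bv=\bw$.
\end{proof}

With the convention that a binomial coefficient with negative lower entry is zero, we recover the formulas of~\cite[Theorem 8.2]{CDFHMS}.

\begin{theorem}[{\bf Sharp bounds for cubes}]
Let $I$ be generated by $q\ge1$ square-free monomials, and put $s_t=\binom{q-1}{2}+\binom{q-1-t}{3}$. For every $n\ge0$,
\[
\beta_n(I^3)\le\beta_n({\E_q}^3)=\binom{\binom q3}{n+1}+q\binom{q-1}{n}+\binom q2\binom{q-2}{n-1}+q\sum_{t=1}^{q-1}\binom{q-1}{t}\binom{s_t}{n+1-t}.
\]
Moreover, $\pd(I^3)\le\pd({\E_q}^3)=\max\left\{q,\binom q2,\binom q3\right\}-1$.
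\end{theorem}

\begin{proof}
The four terms count the faces with $n+1$ elements of forms (1)--(4). In form (4) we choose $i$, then a set $J$ of size $t$, and then $n+1-t$ of the $s_t$ permitted square-free vectors. Theorem~\ref{t:main} now gives the formula for $\beta_n({\E_q}^3)$.

The largest faces of forms (1)--(4), when they exist, have sizes $\binom q3$, $q$, $q$ and $\max_{1\le t\le q-1}(t+s_t)$. The sequence $t+s_t$ is convex for $0\le t\le q-1$, with end values $\binom q3$ and $\binom q2$. This gives $\pd({\E_q}^3)$.

Finally, if $I$ has $p\le q$ minimal generators, then $\beta_n(I^3)\le\beta_n({\E_p}^3)$ by Theorem~\ref{t:bound}, and $\mathbb S^3_p\subseteq\Sq$ by Theorem~\ref{t:faces}.
\end{proof}

Proposition~\ref{p:criterion} and Lemma~\ref{l:light} apply to every power of $\E_q$, while Lemmas~\ref{l:apex} and~\ref{l:singleton} use that the entries of each vector sum to $3$. This leaves the following question.

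\begin{question}
For which $r\ge4$ does every label $\m\ne1$ of ${\E_q}^r$, for every $q$, satisfy (a) or (b) of Proposition~\ref{p:criterion}? Conjecture~\ref{c:conj} holds for any such $r$.
\end{question}

\begin{thebibliography}{9}

\bibitem{BW}
Batzies, E., Welker, V.,
{\it Discrete Morse theory for cellular resolutions},
J. Reine Angew. Math. 543 (2002), 147--168.

\bibitem{BPS}
Bayer, D., Peeva, I., Sturmfels, B.,
{\it Monomial resolutions},
Math. Res. Lett. 5 (1998), 31--46.

\bibitem{CDFHMS}
Chau, T., Duval, A.~M., Faridi, S., Holleben, T., Morey, S., \c{S}ega, L.~M.,
{\it Realizing resolutions of powers of extremal ideals},
arXiv:2502.09585 (2025). Statement numbers refer to the arXiv version.

\bibitem{Lr}
Cooper, S., El Khoury, S., Faridi, S., Mayes-Tang, S., Morey, S., \c{S}ega, L.~M., Spiroff, S.,
{\it Simplicial resolutions of powers of square-free monomial ideals},
Algebr. Comb. 7 (2024), no.~1, 77--107.

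\bibitem{EFSS}
El Khoury, S., Faridi, S., \c{S}ega, L.~M., Spiroff, S.,
{\it The Scarf complex and betti numbers of powers of extremal ideals},
J. Pure Appl. Algebra 228 (2024), 107577.

\bibitem{EF}
Erey, N., Faridi, S.,
{\it Betti numbers of monomial ideals via facet covers},
arXiv:1501.02496 (2015).

\bibitem{MSY}
Miller, E., Sturmfels, B., Yanagawa, K.,
{\it Generic and cogeneric monomial ideals},
J. Symbolic Comput. 29 (2000), 691--708.

\bibitem{T}
Taylor, D.,
{\it Ideals generated by monomials in an $R$-sequence},
Ph.D. Thesis, University of Chicago (1966).

\end{thebibliography}
\end{document}
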